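\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Segre criterion for dicritical singularities]{A short proof of the Segre criterion for dicritical singularities of Levi-flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinchuk, Shafikov and Sukhov proved that a singular point of a real analytic Levi-flat hypersurface is dicritical exactly when it is Segre degenerate. We give a short proof based on the curve selection lemma, Weierstrass division and one resultant. We also exhibit a dicritical singularity with no support curve.
\end{abstract}

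\maketitle

\section{Introduction}

The regular part of a real analytic Levi-flat hypersurface $\G\subset\C^n$ is foliated by complex hypersurfaces. The behaviour of this foliation at singular points has been studied in \cite{Bru,BuGo,CL,Le,SS}, among other works. A point is dicritical if it lies in the closure of infinitely many leaves. Answering a question of Lebl, Pinchuk, Shafikov and Sukhov \cite{PSS1} showed that this property can be read off the minimal defining function $\rho(z,\bar z)$: the origin is dicritical if and only if $\rho(z,0)\equiv0$. Our aim is a simpler proof of their result (Theorem~\ref{main}).

The proof in \cite{PSS1}, extended to Levi-flat sets in \cite{PSS2}, follows the irreducible components of the Segre variety $Q_w$ as $w$ varies. It controls their Hausdorff limits by discriminants and algebroid functions, and then applies the Remmert--Stein theorem to the family of components that miss the origin. We need none of this. We take one real analytic arc in $\G$ ending at the origin, with parameter $t$, and show that the leaves along it satisfy a single irreducible holomorphic equation $F(z,t)=0$. Two Weierstrass divisions place $\rho(z,w)$ in the ideal generated by $F(z,t)$ and $\bar F(w,t)$. If $F(0,t)\equiv0$, then infinitely many leaves reach the origin. Otherwise, eliminating $t$ gives a multiple of $\rho$ which does not vanish identically for $w=0$.

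Several ingredients have predecessors. One-parameter families of Segre varieties, and Levi-flat hypersurfaces obtained by eliminating a real parameter, are used by Shafikov and Sukhov \cite{SS}; see also Brunella \cite{Bru}. Our division step is a version with a parameter of the argument of Diederich and Forn\ae ss \cite{DF}, who enlarge a complex germ inside a real analytic set by intersecting Segre varieties twice. It is also modelled on the classical fact that an irreducible variety with a smooth rational point is geometrically irreducible.

Lebl and Mernik \cite{LM} proposed another short route to the theorem, through the existence of a holomorphic curve meeting $\G$ only at the degenerate point. In Section~\ref{s.example}, which is not needed for our proof, we show that such a curve does not always exist.

\section{Levi-flat hypersurfaces and their Segre varieties}

This section fixes the notation and recalls the standard facts that we use. For the local theory of complex analytic sets we refer to \cite{Ch}. Given a holomorphic function or map $f$, we put $\bar f(x)=\overline{f(\bar x)}$; this is again holomorphic.

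\subsection{The defining function}
Let $\G$ be an irreducible real analytic germ of dimension $2n-1$ at $0\in\C^n$, $n\ge2$. The holomorphic germs $f(z,w)$ at $0\in\C^{2n}$ such that $f(z,\bar z)=0$ on $\G$ form a prime ideal. Its zero set, the complexification of $\G$, has complex dimension $2n-1$, see \cite[Ch.~V]{Na}. The ideal is therefore generated by one irreducible germ $\rho$:
\begin{equation}\label{minimal}
f(z,\bar z)=0 \text{ on the germ } \G \quad\Longleftrightarrow\quad \rho \text{ divides } f .
\end{equation}
The real and imaginary parts of $\rho(z,\bar z)$ also belong to the ideal, and one of them must generate it. So we may take $\rho(z,\bar z)$ real. Such a $\rho$ is called a \emph{minimal defining function}.

The lowest homogeneous part of $\rho(z,\bar z)$ is real and nonconstant, so it involves one of the holomorphic variables, say $z_1$. Then the derivative $\rho_{z_1}$ has smaller order at the origin than $\rho$, and hence
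\begin{equation}\label{derivative}
\rho \text{ does not divide } \rho_{z_1}.
\end{equation}

Fix any polydisc $\Delta$ centred at $0$ such that $\rho$ is holomorphic on $\Delta\times\Delta$, and represent the germ by $\G=\{z\in\Delta:\rho(z,\bar z)=0\}$. The \emph{Segre variety} of $a\in\Delta$ is
\[
Q_a=\{z\in\Delta:\rho(z,\bar a)=0\}.
\]

\subsection{The Levi foliation}
Let $\G^*$ be the set of points near which $\G$ is a real analytic manifold of dimension $2n-1$. It contains
\[
\G'=\{z\in\G:\rho_{z_1}(z,\bar z)\neq0\}.
\]
We assume that $\G$ is \emph{Levi-flat}. By E.~Cartan's theorem this means that near each point of $\G^*$ there are holomorphic coordinates $\zeta$ in which $\G=\{\operatorname{Im}\zeta_n=0\}$. The level sets of $\zeta_n$ in $\G$ define the \emph{Levi foliation} of $\G^*$. The word \emph{leaf} always refers to this foliation.

\begin{lemma}\label{basic}
\begin{itemize}
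\item[(a)] Let $A\subset\Delta$ be a connected immersed complex manifold or an irreducible complex analytic set, and let $f$ be holomorphic on $\Delta\times\Delta$. If $f(z,\bar z)=0$ on $A$, then $f(z,\bar w)=0$ for all $z,w\in A$. In particular, a leaf $L$ lies in $Q_a$ for every $a\in\Delta$ in the closure of $L$.
\item[(b)] If $A\subset\G$ is a complex analytic set, then every connected subset of $A\cap\G^*$ lies in one leaf.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Passing to the regular part, we may assume that $A$ is a connected manifold. For a local parametrization $\psi$ of $A$, the power series $f(\psi(u),\bar\psi(v))$ vanishes when $v=\bar u$, so it is zero. The identity theorem on $A\times A$ gives the first claim. For the second, take $f=\rho$ and let $w\in L$ tend to $a$.

(b) In Cartan's coordinates the holomorphic function $\zeta_n$ is real on $A$, hence locally constant on $A$.
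\end{proof}

\subsection{Semianalytic sets}
We use three classical facts, see \cite{Lo,BM}. First, $\G^*$ is semianalytic. Second, the connected components of a semianalytic set form a locally finite family. The third is the \emph{curve selection lemma}: if $0$ lies in the closure of a semianalytic set $E$, then there is a map $\gamma(t)$, real analytic near $0\in\R$, with $\gamma(0)=0$ and $\gamma(t)\in E$ for all small $t>0$.

\section{The criterion for a dicritical singularity}

The origin is called \emph{dicritical} if it lies in the closure of infinitely many distinct leaves. It is called \emph{Segre degenerate} if $\dim Q_0=n$, that is, if $\rho(z,0)\equiv0$.

\begin{theorem}[Pinchuk--Shafikov--Sukhov]\label{main}
For an irreducible germ $\G$ of a real analytic Levi-flat hypersurface at $0\in\C^n$, with $0\in\overline{\G^*}$, the origin is dicritical precisely when it is Segre degenerate.
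\end{theorem}

\begin{proof}
Suppose first that $Q_0\ne\Delta$. By Lemma~\ref{basic}(a), every leaf with $0$ in its closure lies in the hypersurface $Q_0$. An irreducible component of $Q_0$ that contains an open piece of a leaf is contained in $\G$, by the identity theorem. So all these leaves lie in the union $Z$ of the components of $Q_0$ contained in $\G$. A small neighbourhood of $0$ meets only finitely many connected components of the semianalytic set $Z\cap\G^*$, and each of them lies in one leaf by Lemma~\ref{basic}(b). Thus $0$ is not dicritical.

For the converse, assume that $0$ is not dicritical. We prove in four steps that $\rho(z,0)\not\equiv0$.

\smallskip
{\bf Step 1. Choice of an arc.}
Let $L_1,\dots,L_k$, $k\ge0$, be the leaves that meet $\G'$ and have $0$ in their closure. Pick $a_i\in L_i\cap\G'$ and put
\[
g(z,w)=\rho_{z_1}(z,w)\prod_{i=1}^k\rho(z,\bar a_i).
\]
Since $a_i\in\G'$, the holomorphic function $\rho(z,\bar a_i)$ is not identically zero, so it cannot vanish on the germ $\G$. By \eqref{minimal} and \eqref{derivative}, the prime $\rho$ does not divide $g$. Hence $g(z,\bar z)$ does not vanish on the germ $\G$, and curve selection gives an arc $\gamma$ with
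\begin{equation}\label{arc}
\gamma(0)=0,\qquad \gamma(t)\in\G,\quad g\bigl(\gamma(t),\overline{\gamma(t)}\bigr)\ne0\quad\text{for small } t>0 .
\end{equation}
We extend $\gamma$ holomorphically to small complex $t$.

Let $\cH$ be the set of irreducible germs at $0$ of complex hypersurfaces contained in $\G$. Then \emph{$g(z,\bar z)$ vanishes on every $H\in\cH$}. Otherwise, curve selection would give an arc in $H\cap\{g(z,\bar z)\ne0\}\subset\G'$ tending to $0$. By Lemma~\ref{basic}(b) this arc lies in one leaf, which must be some $L_i$. But $g(z,\bar z)=0$ on $L_i\subset Q_{a_i}$.

By Lemma~\ref{basic}(a), the germ $\{(z,\bar w):z,w\in H\}$ is therefore contained in $\{\rho=g=0\}$. Both germs have pure dimension $2n-2$, so the first is a union of irreducible components of the second. Hence \emph{$\cH$ is finite}.

\smallskip
{\bf Step 2. An equation for the leaves along the arc.}
Put $G(z,t)=\rho(z,\bar\gamma(t))$. The vector fields
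\[
X_j=G_{z_1}\frac{\partial}{\partial z_j}-G_{z_j}\frac{\partial}{\partial z_1},\qquad j=2,\dots,n,
\]
annihilate $G$. For small $u=(u_2,\dots,u_n)$ and $t$, let $\varphi(u,t)$ be the image of $\gamma(t)$ under the time-one flow of $\sum u_jX_j(\cdot,t)$. The map $\varphi$ is holomorphic on a polydisc centred at the origin of $\C^{n-1}\times\C$, and $\varphi(0,t)=\gamma(t)$.

Fix a small $t>0$. By \eqref{arc} we have $G_{z_1}(\gamma(t),t)\ne0$. So the vectors $\varphi_{u_j}(0,t)=X_j(\gamma(t),t)$ are linearly independent, and $Q_{\gamma(t)}=\{G(\cdot,t)=0\}$ is smooth at $\gamma(t)$. This variety contains the leaf through $\gamma(t)$, so the two agree near $\gamma(t)$. The flows preserve $G$, hence $\varphi(u,t)$ lies in this leaf for $u$ near $0$. Lemma~\ref{basic}(a) now gives
\begin{equation}\label{polar}
\rho\bigl(\varphi(u,t),\bar\varphi(v,t)\bigr)=0
\end{equation}
for $u,v$ near $0$. By the identity theorem, first in $(u,v)$ and then in $t$, \eqref{polar} holds identically.

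We say that a holomorphic germ $f(z,t)$ at $0\in\C^{n+1}$ \emph{vanishes on $\varphi$} if $f(\varphi(u,t),t)\equiv0$. The nonzero germ $G$ vanishes on $\varphi$, and therefore so does one of its irreducible factors, say $F$. Every $f$ that vanishes on $\varphi$ is divisible by $F$. Indeed, otherwise $\{F=f=0\}$ would have dimension $n-1$, while it contains the image of the map $(u,t)\mapsto(\varphi(u,t),t)$, which has rank $n$ at $(0,t)$ for small $t>0$.

The germ $F$ is irreducible and $t$ does not vanish on $\varphi$, so $t$ does not divide $F$. That is,
\begin{equation}\label{Fz0}
F(z,0)\not\equiv0 .
\end{equation}
The special role of $z_1$ is now over. After a linear change of $z$ (with the conjugate change of $w$) and multiplication of $F$ by a unit, we may assume that $F$ is a Weierstrass polynomial in $z_n$, of some degree $d\geq1$. By uniqueness in the Weierstrass division theorem,
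\begin{equation}\label{unique}
\text{a polynomial in $z_n$ of degree less than $d$ that vanishes on $\varphi$ is zero.}
\end{equation}
Here the coefficients are holomorphic germs in $(z_1,\dots,z_{n-1},t)$.

\smallskip
{\bf Step 3. Division.}
Divide $\rho(z,w)$ by $F(z,t)$, and then divide the coefficients of the remainder by $\bar F(w,t)$. This gives
\[
\rho(z,w)=A(z,w,t)F(z,t)+B(z,w,t)\bar F(w,t)+R(z,w,t),
\]
where $R$ is a polynomial of degree less than $d$ in each of $z_n$ and $w_n$. By \eqref{polar}, we have $R(\varphi(u,t),\bar\varphi(v,t),t)\equiv0$. Expand $R(z,\bar\varphi(v,t),t)$ in powers of $v$. Each coefficient vanishes on $\varphi$, so it is zero by \eqref{unique}. Thus $R(z,\bar\varphi(v,t),t)\equiv0$. Next write $R=\sum_\alpha R_\alpha(w,t)z^\alpha$. Then each $\bar R_\alpha$ vanishes on $\varphi$, so it is zero, again by \eqref{unique}. Hence $R=0$, and near the origin
\begin{equation}\label{key}
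F(z,t)=\bar F(w,t)=0\quad\Longrightarrow\quad\rho(z,w)=0 .
\end{equation}

\smallskip
{\bf Step 4. Elimination of the parameter.}
Suppose that $F(0,t)\equiv0$. For small real $t$, the hypersurface $\{F(\cdot,t)=0\}$ then passes through $0$, and its germ there lies in $\G$ by \eqref{key} with $w=\bar z$. So it contains a member of $\cH$. Since $\cH$ is finite, the same $H$ occurs for a sequence of nonzero values of $t$ tending to $0$. By the identity theorem $F$ vanishes on the germ $H\times\C$, and since $F$ is irreducible, $\{F=0\}=H\times\C$. But $F(\gamma(t),t)\equiv0$, so $\gamma(t)\in H$ for small $t$. This contradicts \eqref{arc}, because $g(z,\bar z)$ vanishes on $H$.

Thus $F(0,t)\not\equiv0$, and $F$ is a unit times a Weierstrass polynomial $P(z,t)$ in the variable $t$, of some degree $m\ge1$. Consider the resultant
\[
r(z,w)=\operatorname{Res}_t\bigl(P(z,t),\bar P(w,t)\bigr).
\]
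Since $\bar P(0,t)=t^m$, we have $r(z,0)=\pm P(z,0)^m$. Hence $r(0,0)=0$, and $r(z,0)\not\equiv0$ by \eqref{Fz0}. If $r$ vanishes at a point $(z,w)$ near the origin, then the two polynomials have a common root $t$ near $0$, and $\rho(z,w)=0$ by \eqref{key}. So the hypersurface germ $\{r=0\}$ is contained in the irreducible germ $\{\rho=0\}$, and the two coincide. Therefore $\rho$ divides $r$. As $r(z,0)\not\equiv0$, we conclude that $\rho(z,0)\not\equiv0$.
\end{proof}

\section{A dicritical singularity without support curves}\label{s.example}

A \emph{support curve} for $\G$ at $0$ is a germ of a holomorphic curve that meets $\G$ only at $0$. Theorem~1.1 of \cite{LM} (we refer to the arXiv version) asserts that one exists at every Segre degenerate point, and dicriticality is deduced there from this assertion. The following example shows that the assertion fails in general.

Let $F(z,t)=z_1t^2-z_2t+z_1^2$ and $C_t=\{z\in\C^2:F(z,t)=0\}$. The resultant of $F(z,t)$ and $F(w,t)$ with respect to $t$ is
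\[
\rho(z,w)=w_1^3z_2^2+z_1^3w_2^2-z_1w_1(z_1+w_1)z_2w_2+z_1^2w_1^2(z_1-w_1)^2 .
\]

\begin{prop}
The set $\G=\{\rho(z,\bar z)=0\}\subset\C^2$ is a Levi-flat hypersurface, irreducible at $0$, with minimal defining function $\rho$. The origin is Segre degenerate, but $\G$ has no support curve there.
\end{prop}

\begin{proof}
As a quadratic polynomial in $z_2$, $\rho$ has coprime coefficients, and its discriminant $z_1^2w_1^2(z_1-w_1)^2(w_2^2-4w_1^3)$ is not a square. So $\rho$ is an irreducible polynomial. It is weighted homogeneous, with weight $2$ for $z_1,w_1$ and weight $3$ for $z_2,w_2$. Comparing the terms of lowest weight in a factorization, we see that it is also irreducible as a germ.

The set $\G$ contains $C_t$ for every real $t$. At any other point $z\in\G$ we have $z_1\neq0$, and $F(z,\cdot)$ has two conjugate nonreal roots. Their product is $z_1$ and their sum is $z_2/z_1$, so $z\in\R^2$. Hence $\G$ has dimension $3$ at the origin, and complex curves contained in $\G$ cover a dense subset of $\G^*$. Thus $\G$ is Levi-flat. Its complexification is a hypersurface contained in the irreducible germ $\{\rho=0\}$, so $\G$ is irreducible at $0$ and $\rho$ is minimal. Clearly $\rho(z,0)\equiv0$.

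Let $c=(c_1,c_2):(\C,0)\to(\C^2,0)$ be a nonconstant holomorphic germ. If $c_1\equiv0$, its image lies in $C_0\subset\G$. Otherwise, the quadratic equation $F(c(s^2),t)=0$ has two roots meromorphic in $s$, with product $c_1(s^2)$. One of them, $t(s)$, is therefore holomorphic, nonconstant and zero at $s=0$. By the open mapping theorem, $t(s)$ is real for some $s\ne0$ arbitrarily close to $0$. For these $s$ we have $c(s^2)\in\G\setminus\{0\}$.
\end{proof}

The argument in \cite[Section~3]{LM} relies on the Segre varieties of the points of $\G\setminus\{0\}$ sweeping out a meagre set. In our example, if $w\in C_t\setminus\{0\}$ with $t$ real and nonzero, then $Q_w$ contains the curve $C_{\bar w_1/t}$ in addition to $C_t$. These additional curves fill a set with nonempty interior.

\end{document}
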